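# Exact Limits of Prediction-Only Distillation in Ridge Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dang, Patil and Rinaldo showed that mixing a ridge teacher with a student trained on its pseudo-labels lowers the asymptotic prediction risk for almost every pair of penalties, provided the training and fresh covariances commute. We determine the largest possible improvement. If the teacher has limiting risk $\rho_t$, the minimax risk over signals with a given spectral profile is $\Psi(\rho_t)$, where $\Psi$ is an explicit state evolution map. The lower bound covers every procedure that uses the teacher, the population covariance, arbitrary unlabeled data and $o(p)$ new labels. A calibrated mixture of students attains it when unlabeled data are plentiful. With in-distribution fresh covariates, a single student strictly improves the teacher for all but finitely many penalties, except in one explicit case where no procedure can improve it. We also remove the commutativity assumption, bound the number of ties independently of the dimension, and prove optimality of mixing for proportionally many unlabeled samples when the signal is spread out.

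## 1 Introduction

Self-distillation retrains a model on its own predictions. In the *prediction-only* setting of Dang, Patil and Rinaldo (2026b), henceforth DPR, the labeled sample has been discarded. One can query the teacher, draw fresh unlabeled covariates, and perhaps collect a few calibration labels. Their prediction-mixed self-distillation (PMSD) fits a ridge student to the teacher's pseudo-labels and returns an affine combination of the two predictors.

The main result of DPR is a deterministic equivalent for the optimally mixed risk, which they show lies below that of the teacher for almost every pair of penalties. The two covariance matrices must commute. The bound on the number of exceptional teacher penalties is $4m-1$, where $m$ counts distinct population eigenvalues and can equal the dimension $p$. The size of the gain is not compared with any benchmark. We therefore ask:

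> How much can unlabeled data improve a fixed ridge predictor, and does prediction mixing collect all of that improvement?

Our contributions, in the order they appear, are the following.

- **Risk asymptotics without commutativity (Section 3).** We extend the DPR formula to arbitrary pairs of covariances and several students, under four moments (Theorem 1).

- **Sharp strict improvement (Section 4).** For any covariances, the number of ties and the size of the gain are controlled uniformly in $p$ (Theorem 3). For in-distribution fresh covariates, $4m-1$ becomes $1$, and we identify the exceptional case (Theorem 4).

- **The optimal improvement (Section 5.1).** Our main result, Theorem 5, shows that the best achievable risk is
$$
\Psi(\rho_t)=\sigma^2+\int\frac{s\theta(s)\,\gamma\rho_t}{s\theta(s)+\gamma\rho_t}\,dH(s),
$$
and that prediction mixing attains it. Here $\gamma$ is the teacher's aspect ratio, $H$ the population spectrum and $\theta$ the density of signal energy along it. The original labels allow one to reach the fixed point of $\Psi$. The teacher alone allows exactly one iteration of $\Psi$.

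- **Proportionally many unlabeled samples (Section 5.2).** For spread signals and covariances of unknown orientation, mixing is optimal among procedures with linear output, at every unlabeled aspect ratio (Theorem 8).

## 2 Related work

**Same-$X$ self-distillation.** Dang, Patil and Rinaldo (2026a) prove strict improvement when the student reuses the labeled sample. Lecoiu, Mukherjee and Sur (2026) show that repeated self-distillation approaches the best spectral shrinkage estimator. Our upper bounds share their idea of approximating a general filter by ridge filters. Our lower bounds concern a learner without the labeled sample, and they do not restrict it to spectral methods.

**Fresh-$X$ distillation.** Risk formulas for two-stage regression appear in Ildiz et al. (2025), Moniri and Hassani (2025), Wu et al. (2026) and Shabanzadeh, Wu and Mondelli (2026). The ingredients of Theorem 1 are known in close forms: see Patil, Du and Tibshirani (2024) for the teacher and Atanasov et al. (2025) for products of two resolvents. We include the standard leave-one-out proof to cover our moment assumptions.

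**Sequence models and optimality.** Han and Xu (2023) describe the ridge estimator by a Gaussian sequence model. Celentano and Montanari (2022) study Bayes denoising after convex estimation, and state evolution is analyzed by Bayati and Montanari (2011). These works suggest the value $\Psi(\rho_t)$. An approximation valid for regular test functions does not, however, bound the risk of arbitrary functions of the teacher, which is what we need. Optimality of tuned ridge for isotropic signals goes back to Dicker (2016) and Dobriban and Wager (2018), and our prior is a blockwise version of Dicker's spherical prior. Zhou (2026) gives minimax rates for black-box assisted nonparametric regression, a different model.

## 3 Ridge regression

### 3.1 Setup and preliminaries

The teacher is fitted to $n_t$ i.i.d. copies of $(x,y)$:
$$
\hat\beta=(\widehat\Sigma+\lambda_tI)^{-1}X^\top y/n_t,\qquad \widehat\Sigma=X^\top X/n_t .
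$$
An independent sample $\tilde X$ of $n_s$ i.i.d. covariates has sample covariance $S=\tilde X^\top\tilde X/n_s$. Put $\gamma_t=p/n_t$ and $\gamma_s=p/n_s$.

**Assumption 1 (Data distribution).** We have $x=\Sigma_t^{1/2}z$ and $\tilde x=\Sigma_s^{1/2}\tilde z$. The vectors $z$ and $\tilde z$ have i.i.d. entries with mean zero, variance one and uniformly bounded fourth moment. The fourth moment of $y$ is uniformly bounded. Both spectra lie in a fixed interval $[\ell,L]\subset(0,\infty)$. As $p\to\infty$, $\gamma_t$ stays in a compact subset of $(0,\infty)$ and $\gamma_s$ stays bounded.

Let $\beta=\Sigma_t^{-1}\mathbb E[xy]$ and $\sigma^2=\mathbb E(y-x^\top\beta)^2$. The risk $R$ of a predictor is its squared error on a new copy of $(x,y)$, averaged over that copy. For a linear predictor $\psi$ it equals $\sigma^2+\|\psi-\beta\|_{\Sigma_t}^2$. In the *Gaussian model*, all covariates are Gaussian and $y-x^\top\beta\sim\mathcal N(0,\sigma^2)$ is independent of $x$.

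The pure-distilled student with penalty $\lambda_k$ is $(I-\lambda_kQ_k)\hat\beta$, where $Q_k=(S+\lambda_kI)^{-1}$. Mixing the teacher with $K$ such students gives
$$
\hat\beta_\xi=\hat\beta-\sum_{k=1}^K\xi_k\lambda_kQ_k\hat\beta,\qquad \xi\in\mathbb R^K,
$$
with risk $R(\xi)$. The case $K=1$, $\lambda_1=\lambda_s$ is PMSD.

### 3.2 Proportional asymptotics without commutativity

**Key quantities.** Let $G_t=(\Sigma_t+\kappa_tI)^{-1}$ and $G_k=(\Sigma_s+\kappa_kI)^{-1}$, where $\kappa_t,\kappa_k>0$ solve
$$
1-\lambda_t/\kappa_t=\operatorname{tr}(\Sigma_tG_t)/n_t,\qquad 1-\lambda_k/\kappa_k=\operatorname{tr}(\Sigma_sG_k)/n_s .
$$
Set $T=\Sigma_tG_t$, $A_k=\kappa_kG_k$, and
$$
\mathcal R=\frac{\sigma^2+\|(I-T)\beta\|_{\Sigma_t}^2}{1-\operatorname{tr}(T^2)/n_t},\qquad
b_{kl}=\frac{\operatorname{tr}(\Sigma_t\Sigma_sG_kG_l)}{n_s-\operatorname{tr}(\Sigma_s^2G_kG_l)},
$$
$$
V=T\beta\beta^\top T+\frac{\mathcal R}{n_t}\Sigma_tG_t^2,\qquad
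M=T\Big(\frac{\mathcal R}{n_t}I-\kappa_t\beta\beta^\top\Big)T .
$$

**Theorem 1 (Risk asymptotics for arbitrary covariances).** Suppose Assumption 1 holds, $K$ is fixed, and all penalties lie in a fixed compact subset of $(0,\infty)$. Uniformly over bounded sets of $\xi$,
$$
R(\xi)=\mathcal R-2\xi^\top\mathcal N+\xi^\top\mathcal D\xi+o_p(1),
$$
where
$$
\mathcal N_k=\operatorname{tr}(A_kM),\qquad \mathcal D_{kl}=\operatorname{tr}\big[A_k(\Sigma_t+b_{kl}\Sigma_s)A_lV\big].
$$
If $K=1$ and $\|\beta\|^2+\sigma^2$ is bounded away from zero, then so is $\mathcal D$. The optimal weight is then $\mathcal N/\mathcal D+o_p(1)$, and the optimal risk is $\mathcal R-\mathcal N^2/\mathcal D+o_p(1)$.

For $K=1$ and commuting covariances, this is the risk theorem of DPR.

### 3.3 Data-dependent tuning

Fix distinct penalties $\lambda_1,\lambda_2,\dots$ bounded away from zero. As in DPR, we tune on an independent labeled sample $\mathcal D_{\rm cal}$ of size $n_{\rm cal}\to\infty$. Let $K_p\to\infty$ with $K_p^6=o(n_{\rm cal})$. The *calibrated mixture* uses the first $K_p$ students and minimizes the squared error on $\mathcal D_{\rm cal}$ over $\|\xi\|_1\le K_p$. It needs no knowledge of $\lambda_t$ or of any population quantity. Write $R_{\rm cal}$ for its risk.

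**Proposition 2 (Calibration).** Under Assumption 1, for every fixed $K$ and $\xi\in\mathbb R^K$,
$$
\mathbb ER_{\rm cal}\le\mathcal R-2\xi^\top\mathcal N+\xi^\top\mathcal D\xi+o(1).
$$

## 4 Strict improvement

In this section $K=1$, and $\Delta(\lambda_t,\lambda_s)=\mathcal N^2/\mathcal D$ is the deterministic equivalent of the PMSD gain. Following DPR, let $\Lambda_t$ be the set of $\lambda_t$ for which $\Delta$ vanishes at every $\lambda_s$.

### 4.1 Out-of-distribution fresh covariates

A gain that is positive for each $p$ could still be smaller than the error term in Theorem 1. The next result excludes this outside a small set of penalties.

**Theorem 3 (Dimension-free strict improvement).** Suppose Assumption 1 holds and $\|\beta\|\ge r_0>0$. There is an integer $m_0\ge1$, depending only on $r_0$ and the constants in Assumption 1, with the following properties.

(a) For every $p$ and every $\lambda_s>0$, at most $m_0$ values of $\lambda_t$ satisfy $\Delta(\lambda_t,\lambda_s)=0$. In particular, $|\Lambda_t|\le m_0$.

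(b) For every $\lambda_s>0$ and compact interval $\mathcal I\subset(0,\infty)$, there is a constant $C$ such that, for all $p$ and all $\eta>0$,
$$
\operatorname{Leb}\{\lambda_t\in\mathcal I:\Delta(\lambda_t,\lambda_s)\le\eta\}\le C\eta^{1/(2m_0)}.
$$

### 4.2 In-distribution fresh covariates

Let $(\sigma_i,u_i)$ be the eigenpairs of $\Sigma_t$.

**Assumption 2 (Limiting profiles).** The values $\lambda_t>0$ and $\sigma^2>0$ are fixed, $\gamma_t\to\gamma$, and, weakly,
$$
\frac1p\sum_i\delta_{\sigma_i}\to H,\qquad \sum_i(u_i^\top\beta)^2\delta_{\sigma_i}\to\nu .
$$

We call $\nu$ the *signal profile* and put $r^2=\nu(\mathbb R)$. Write its Lebesgue decomposition as $d\nu=\theta\,dH+d\nu_\perp$. The singular part $\nu_\perp$ accommodates signal on spikes. Under Assumption 2, $\kappa_t$ and $\mathcal R$ have limits $\kappa$ and $\rho_t$.

**Theorem 4 (The only exceptional teacher).** Suppose Assumptions 1 and 2 hold, $\Sigma_s=\Sigma_t$, and $\gamma_s$ converges. If
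$$
\nu=r^2H\quad\text{and}\quad r^2\lambda_t=\gamma\sigma^2, \tag{E}
$$
then $\lim\Delta(\lambda_t,\lambda_s)=0$ for all $\lambda_s$. Otherwise this limit is positive for all but finitely many $\lambda_s$.

The same dichotomy holds for $\Delta$ at each fixed $p$, with $H,\nu,\gamma$ replaced by their finite-$p$ versions. Hence $|\Lambda_t|\le1$.

In particular, a single student improves even an optimally tuned teacher whenever the signal profile is not proportional to $H$.

## 5 Optimal improvement

A *prediction-only procedure* is any measurable, possibly randomized, rule that maps $(\hat\beta,\tilde X,\mathcal D_{\rm cal})$ to a predictor. Revealing $\hat\beta$ accounts for all teacher queries, including adaptive ones.

### 5.1 Unlimited unlabeled data

Define
$$
\Psi(\rho)=\sigma^2+\int\frac{s\theta(s)\,\gamma\rho}{s\theta(s)+\gamma\rho}\,dH(s),\qquad\rho>0 .
$$

**Theorem 5 (Exact limit of prediction-only distillation).** Suppose Assumptions 1 and 2 hold.

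(a) If $\Sigma_s=\Sigma_t$ and $n_s/p\to\infty$, then $\limsup\mathbb ER_{\rm cal}\le\Psi(\rho_t)$.

(b) Let the labeled data follow the Gaussian model, and let $n_{\rm cal}=o(p)$. Take any sequence of prediction-only procedures. They may output nonlinear predictors and may know $\Sigma_t,\sigma^2,\lambda_t,n_t$ and $\nu$. The unlabeled sample may have any size and any law not depending on the signal. Then there is a sequence of deterministic signals with profile $\nu$ along which
$$
\liminf\mathbb ER\ge\Psi(\rho_t).
$$

For a given problem, the teacher's penalty enters the limit only through its risk. So the best teacher for prediction is also a best teacher for distillation.

Since $\Psi(\rho)/\rho$ decreases strictly from $\infty$ to $0$, the map $\Psi$ has a unique fixed point $\rho_\star$.

**Corollary 6 (What can and cannot be recovered).** If (E) holds, then $\rho_\star=\Psi(\rho_t)=\rho_t$. Otherwise
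$$
\rho_\star\le\Psi(\rho_t)<\rho_t,
$$
and the first inequality is strict unless $\theta=0$ $H$-almost everywhere. If $\nu_\perp=0$ and $\theta$ is continuous and positive on $[\ell,L]$, a weighted ridge fit to the original sample has limiting risk $\rho_\star$.

The weighting is the optimal one studied by Wu and Xu (2020). Together with Theorem 4, the corollary shows that PMSD ties with the teacher at every $\lambda_s$ exactly when no procedure can guarantee an improvement. It also quantifies the loss of information that DPR observed numerically: the loss is $\Psi(\rho_t)-\rho_\star$.

DPR leave open the joint choice of $\Sigma_s$ and $\lambda_s$ for one student. We can solve this problem for spectral designs when unlabeled data are plentiful. Put $h(s)=s/(s+\kappa)$, $\tau=\gamma\rho_t$, and
$$
d\mu=h^2(\tau\,dH-\kappa\,d\nu),\qquad d\omega=h^2(\tau\,dH+s\,d\nu),\qquad u_\star=d\mu/d\omega .
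$$
The function $u_\star$ is bounded.

**Corollary 7 (One designed student).** Under Assumptions 1 and 2, let $n_s/p\to\infty$ and $\Sigma_s=\varphi(\Sigma_t)$. The supremum of $\lim\Delta$ over $\lambda_s>0$ and continuous $\varphi>0$ is
$$
\max\Big\{\int_{u_\star>0}u_\star^2\,d\omega,\ \int_{u_\star<0}u_\star^2\,d\omega\Big\}\ \ge\ \tfrac12\big(\rho_t-\Psi(\rho_t)\big).
$$

### 5.2 Proportionally many unlabeled samples

When $n_s\asymp p$ and the covariances are unknown, the fresh sample reveals their eigenvectors only partially. We model this by applying an unknown rotation $O$ to the instance, which replaces $(\Sigma_t,\Sigma_s,\beta)$ by $(O\Sigma_tO^\top,O\Sigma_sO^\top,O\beta)$.

**Assumption 3 (Spread signal).** Assumption 1 holds in the Gaussian model, with fixed $\lambda_t,\sigma^2>0$. The signal is $\beta=\Gamma\varsigma/\sqrt p$, where $\Gamma$ is deterministic with bounded operator norm and $\varsigma$ is a vector of independent random signs. The ratio $\gamma_s$ has a positive limit, and the spectral distribution of $\Sigma_s$ converges. The quantities $\mathcal R,\mathcal N_k,\mathcal D_{kl}$, evaluated with $\Gamma\Gamma^\top/p$ in place of $\beta\beta^\top$, converge for all $k,l$.

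Once $\gamma_s$ is bounded away from zero, the convergence requirements hold along a subsequence. The matrices $\Sigma_t,\Sigma_s,\Gamma$ need not commute. Define
$$
\rho_{\rm mix}=\inf_{K}\ \inf_{\xi\in\mathbb R^K}\ \lim_{p\to\infty}\big(\mathcal R-2\xi^\top\mathcal N+\xi^\top\mathcal D\xi\big).
$$

**Theorem 8 (Optimality at every unlabeled aspect ratio).** Suppose Assumption 3 holds, $O$ is Haar distributed, and $n_{\rm cal}=o(p)$. Every sequence of prediction-only procedures that output linear predictors satisfies $\liminf\mathbb ER\ge\rho_{\rm mix}$. If $n_{\rm cal}\to\infty$, then $\mathbb ER_{\rm cal}\to\rho_{\rm mix}$.

The theorem has three consequences.

1. If every single student ties with the teacher in the limit, then $\rho_{\rm mix}=\lim\mathcal R$. So for out-of-distribution covariates too, PMSD fails at all penalties only when every such procedure fails.
2. A procedure may discard data, so $\rho_{\rm mix}$ is nondecreasing in $\lim\gamma_s$. The non-monotonicity found by DPR for one student disappears with several.
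3. In the commuting setting, the theorem covers deterministic signals whose coordinates in the common eigenbasis are $O(p^{-1/2})$. Sign changes in that basis preserve both covariances and are absorbed into $O$.

## 6 Discussion

The lower bounds are minimax statements. A procedure that knows more than the spectral profile, such as sparsity in a given basis, may do better on those signals. They are proved for Gaussian data, which suffices for minimax optimality over the larger class in Assumption 1.

Theorem 5 allows every signal profile and every predictor. Theorem 8 is narrower: it excludes signals concentrated on $o(p)$ eigendirections and predictors that are nonlinear in the test point. We have not determined the optimal risk in those cases when $n_s\asymp p$. We also give no rate in the number of students.

# Supplement

We write $a\simeq b$ for $a-b=o_p(1)$, and $P_E$ for the orthogonal projection onto $E$. An unlabeled matrix norm is the operator norm. Three facts are used throughout.

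- An equivalence that holds for all bounded deterministic sequences of vectors and matrices also holds for bounded random ones independent of the sample, by conditioning.
- Since $\lambda_t\|\hat\beta\|^2\le\|y\|^2/n_t$, bounded quadratic forms in $(\hat\beta,\beta)$ are uniformly integrable. Their $o_p(1)$ errors therefore vanish in $L^1$ and pass through conditional expectations.
- An $n\times d$ standard Gaussian matrix $Z$ satisfies $\sup_{\|u\|=1}\big|\|Zu\|-\sqrt n\big|\le\sqrt d+a$ with probability at least $1-2e^{-a^2/2}$ (Davidson and Szarek, 2001).

## A Proofs in Section 3

### A.1 Deterministic equivalents

**Lemma A.1 (One and two resolvents).** Let $x_1,\dots,x_n\in\mathbb R^p$ be i.i.d. with second moment matrix $\Sigma$, and let $p\le Cn$. Assume $\mathbb E(u^\top x_1)^4\le C\|u\|^4$ and $\operatorname{Var}(x_1^\top Bx_1)\le Cp\|B\|^2$ for all $u,B$. Let $S=n^{-1}\sum_ix_ix_i^\top$, $Q=(S+\lambda I)^{-1}$ and $G=(\Sigma+\kappa I)^{-1}$, where $1-\lambda/\kappa=\operatorname{tr}(\Sigma G)/n$. Define $Q',G',\kappa'$ likewise from $\lambda'$. For $\lambda,\lambda'$ in a compact subset of $(0,\infty)$ and bounded deterministic $u,v,A$,
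$$
\lambda u^\top Qv\simeq\kappa u^\top Gv,\qquad
\lambda\lambda'u^\top QAQ'v\simeq\kappa\kappa'u^\top G\Big(A+\frac{\operatorname{tr}(A\Sigma GG')}{n-\operatorname{tr}(\Sigma^2GG')}\Sigma\Big)G'v .
$$

*Proof.* Let $Q_{(i)}$ omit $x_i$, and put $\delta_i=x_i^\top Q_{(i)}x_i/n$. Then
$$
Q=Q_{(i)}-\frac{Q_{(i)}x_ix_i^\top Q_{(i)}}{n(1+\delta_i)},\qquad x_i^\top Q=\frac{x_i^\top Q_{(i)}}{1+\delta_i}.
$$
By Cauchy–Schwarz, the quantity
$$
\alpha_i=\frac{x_i^\top Q_{(i)}AQ'_{(i)}x_i}{n(1+\delta_i)(1+\delta_i')}
$$
is bounded by $\|A\|/\sqrt{\lambda\lambda'}$. The fourth moment bound then shows that deleting $x_i$ changes $u^\top Qv$ and $u^\top QAQ'v$ by $O(1/n)$ in $L^2$. By Efron–Stein, both have variance $O(1/n)$. The same follows for the corresponding traces divided by $n$.

Let $\delta=\mathbb E\operatorname{tr}(\Sigma Q)/n$ and $\alpha=\mathbb E\operatorname{tr}(\Sigma QAQ')/n$. The variance assumption gives
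$$
\delta_i-\delta\to0,\qquad \alpha_i-\frac{\alpha}{(1+\delta)(1+\delta')}\to0\qquad\text{in }L^2 .
$$
Put $\bar Q=(\Sigma/(1+\delta)+\lambda I)^{-1}$, so that
$$
Q=\bar Q+\bar Q\Big(\frac{\Sigma}{1+\delta}-S\Big)Q. \tag{1}
$$
Uniformly over bounded $a,v$,
$$
\mathbb E\,a^\top SQv=\mathbb E\frac{(a^\top x_1)(x_1^\top Q_{(1)}v)}{1+\delta_1}=\frac{\mathbb E\,a^\top\Sigma Qv}{1+\delta}+o(1).
$$
Hence $\|\mathbb EQ-\bar Q\|\to0$. Taking the trace against $\Sigma/n$ shows that $k\mapsto1-\lambda/k-\operatorname{tr}[\Sigma(\Sigma+kI)^{-1}]/n$ is $o(1)$ at $k=\lambda(1+\delta)$. This function vanishes at $\kappa$ and has derivative at least $\lambda/k^2$. So $\lambda(1+\delta)=\kappa+o(1)$, which proves the first claim.

In the same way,
$$
\mathbb E\,a^\top SQAQ'v
=\mathbb E\,(a^\top x_1)\Big[\frac{x_1^\top Q_{(1)}AQ'_{(1)}v}{1+\delta_1}-\alpha_1x_1^\top Q'_{(1)}v\Big]
=\frac{\mathbb E\,a^\top\Sigma QAQ'v}{1+\delta}-\frac{\alpha\,a^\top\Sigma\bar Q'v}{(1+\delta)(1+\delta')}+o(1).
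$$
With (1), this gives, in operator norm,
$$
\mathbb E\,QAQ'=\frac{\kappa\kappa'}{\lambda\lambda'}GAG'+\alpha\,G\Sigma G'+o(1).
$$
Take the trace against $\Sigma/n$ and solve for $\alpha$. This is possible because $1-\operatorname{tr}(\Sigma^2GG')/n\ge\lambda/\kappa$, which is bounded below. ∎

**Lemma A.2 (The teacher).** Under Assumption 1, for bounded deterministic $u$ and $A$,
$$
u^\top\hat\beta\simeq u^\top T\beta,\qquad \hat\beta^\top A\hat\beta\simeq\operatorname{tr}(AV).
$$

*Proof.* The vector $(x,y)\in\mathbb R^{p+1}$ satisfies the hypotheses of Lemma A.1. Mark the associated objects with $+$, and let $e$ be the last coordinate vector. By interlacing, $\kappa_+=\kappa_t+O(1/n_t)$. The traces in Lemma A.1 change by $O(1)$ when the last coordinate is added. Block inversion gives
$$
Q_+e=c\,(-\hat\beta,1),\qquad(\Sigma_++\kappa_tI)^{-1}e=\bar c\,(-T\beta,1)
$$
for scalars $c,\bar c$, with $\bar c$ bounded away from zero.

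The first equivalence in Lemma A.1 yields $\lambda_tc\simeq\kappa_t\bar c$, and then $u^\top\hat\beta\simeq u^\top T\beta$. Apply the second with $u=v=e$ and the matrix $A\oplus0$. The quadratic form of $\Sigma_+$ at $(-T\beta,1)$ is $\sigma^2+\|(I-T)\beta\|_{\Sigma_t}^2$. Therefore $\hat\beta^\top A\hat\beta\simeq\beta^\top TAT\beta+\mathcal R\operatorname{tr}(A\Sigma_tG_t^2)/n_t$. ∎

### A.2 Proof of Theorem 1

We have the exact expansion
$$
R(\xi)=R(0)-2\sum_k\xi_k\lambda_k(\hat\beta-\beta)^\top\Sigma_tQ_k\hat\beta+\sum_{k,l}\xi_k\xi_l\lambda_k\lambda_l\,\hat\beta^\top Q_k\Sigma_tQ_l\hat\beta .
$$
Lemma A.2 gives $R(0)\simeq\sigma^2+\|(I-T)\beta\|_{\Sigma_t}^2+\mathcal R\operatorname{tr}(T^2)/n_t=\mathcal R$.

For the other terms, apply Lemma A.1 to the fresh sample conditionally on $\hat\beta$, and then apply Lemma A.2. The quadratic coefficients become $\mathcal D_{kl}$. The linear ones become $\operatorname{tr}[A_k(V-T\beta\beta^\top)\Sigma_t]$. This equals $\operatorname{tr}(A_kM)$ because $(I-T)\Sigma_t=\kappa_tT$.

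For $K=1$ we have $b_{11}\ge0$, so $\mathcal D\ge c\operatorname{tr}V\ge c'(\|\beta\|^2+\sigma^2)$. Minimizing the scalar quadratic completes the proof. ∎

### A.3 Proof of Proposition 2

Condition on $\hat\beta$ and $\tilde X$. The true and calibration risks are quadratic forms in $(1,\xi)$. Their matrices are the population and empirical second moments of the $K_p+1$ variables $y-x^\top\hat\beta$ and $\lambda_kx^\top Q_k\hat\beta$.

Each variable has fourth moment at most $C(1+\|\hat\beta\|^2)^2$. The two matrices therefore differ by at most $CK_p(1+\|\hat\beta\|^2)/\sqrt{n_{\rm cal}}$ in expected Frobenius norm. The expected uniform deviation of the two risks over $\|\xi\|_1\le K_p$ is thus $O(K_p^3/\sqrt{n_{\rm cal}})=o(1)$. Every fixed $\xi$ is eventually feasible, and Theorem 1 applies to it. ∎

## B Proofs in Section 4

### B.1 Proof of Theorem 3

Let $\bar A=A_1/\|A_1\|$, so that $(\ell/L)I\preceq\bar A\preceq I$. Regard $T=\Sigma_t(\Sigma_t+kI)^{-1}$ as a function of complex $k$, and set
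$$
\Phi(k)=\big(\sigma^2+\beta^\top(I-T)^2\Sigma_t\beta\big)\frac{\operatorname{tr}(\bar AT^2)}{n_t}-k\Big(1-\frac{\operatorname{tr}T^2}{n_t}\Big)\beta^\top T\bar AT\beta .
$$
At $k=\kappa_t$ we have $\mathcal N=\|A_1\|\Phi(\kappa_t)/(1-\operatorname{tr}T^2/n_t)$, and the denominator lies in $(0,1)$.

Substitute $\zeta=(L-\ell/2)/(k+L)$. For $|\zeta|\le1$ and $s\in[\ell,L]$,
$$
|k+s|\ge|k+L|-(L-\ell)\ge c/|\zeta| .
$$
Thus $\|T\|\le C|\zeta|$ and $|k|\le C/|\zeta|$. It follows that $g(\zeta)=\Phi(k)/\zeta$ is holomorphic and bounded by $C$ on the closed unit disc. Moreover,
$$
|g(0)|=\frac{\beta^\top\Sigma_t\bar A\Sigma_t\beta}{L-\ell/2}\ge c .
$$
These constants do not depend on $p$ or on the penalties.

Positive $k$ correspond to $0<\zeta<\zeta_0:=1-\ell/(2L)$. Let $\zeta_1=(1+\zeta_0)/2$. By Jensen's formula, $g$ has at most $m_0$ zeros $a_j$ in $|\zeta|\le\zeta_1$, counted with multiplicity, for a constant $m_0$ as in the statement. The map $\lambda_t\mapsto\kappa_t$ is injective, which proves (a).

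Let $g_1=g/\prod_j(\zeta-a_j)$. By the maximum principle, $|g_1|\le C'$ on the unit disc. Also $|g_1(0)|\ge c$, and $g_1$ has no zeros in $|\zeta|\le\zeta_1$. Harnack's inequality for $\log(C'/|g_1|)$ gives
$$
|g(\zeta)|\ge c'\prod_j|\zeta-a_j|\qquad(|\zeta|\le\zeta_0).
$$
For fixed $\lambda_s$ and $\lambda_t\in\mathcal I$, the quantities $\|A_1\|$ and $\zeta$ are bounded below and $\mathcal D$ is bounded above. For small $\eta$, the inequality $\Delta\le\eta$ therefore forces $\min_j|\zeta-a_j|\le C\eta^{1/(2m_0)}$. Finally, $d\kappa_t/d\lambda_t=(1-\operatorname{tr}T^2/n_t)^{-1}\ge1$, so $|d\zeta/d\lambda_t|$ is bounded below on $\mathcal I$. This proves (b) for small $\eta$, and enlarging $C$ covers the rest. ∎

### B.2 Proof of Theorem 4

The definitions of $\kappa_t$ and $\mathcal R$ give
$$
\lambda_t=\kappa\Big(1-\gamma\int h\,dH\Big),\qquad
\rho_t=\sigma^2+\int(1-h)^2s\,d\nu+\tau\int h^2\,dH. \tag{2}
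$$
Let $k$ be the limit of $\kappa_1$, which is an injective function of $\lambda_s$. Then $\mathcal N\to k\int(s+k)^{-1}d\mu(s)$, and $\mathcal D$ has a positive limit.

The integral is holomorphic in $k$ on the Riemann sphere minus $[-L,-\ell]$. This connected domain contains the compact set $[0,\infty]$. Hence the integral has finitely many positive zeros unless it vanishes identically, which happens exactly when $\mu=0$.

Now $\mu=0$ if and only if $\nu=r^2H$ and $\tau=\kappa r^2$. Suppose $\nu=r^2H$. Multiply the second identity in (2) by $\gamma$ and use $(1-h)^2s=\kappa(h-h^2)$. This gives
$$
(\tau-\kappa r^2)\Big(1-\gamma\int h^2dH\Big)=\gamma\sigma^2-\kappa r^2\Big(1-\gamma\int h\,dH\Big)=\gamma\sigma^2-r^2\lambda_t .
$$
The second factor on the left is positive. So $\mu=0$ is equivalent to (E). The argument applies unchanged to the finite-$p$ measures. ∎

## C Proofs in Section 5

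### C.1 Proofs of Theorem 5(a) and Corollaries 6 and 7

The span $\mathcal U$ of the functions $\lambda_k/(s+\lambda_k)$ is dense in $C[0,\bar s]$ for every finite $\bar s$. Indeed, if a signed measure $\pi$ annihilates $\mathcal U$, the zeros of $\lambda\mapsto\int(s+\lambda)^{-1}d\pi$ accumulate in $(0,\infty]$. This transform then vanishes identically, so $\pi=0$.

When $\gamma_s\to0$, we have $\kappa_k\to\lambda_k$ and $b_{kl}\to0$. For $u=\sum_k\xi_k\lambda_k/(s+\lambda_k)$, the equivalent in Theorem 1 therefore converges to
$$
\rho_t-2\int u\,d\mu+\int u^2d\omega=\rho_t-\int u_\star^2\,d\omega+\int(u-u_\star)^2d\omega. \tag{3}
$$
Put $a=h(1-u)$. By (2) and the identity $h(1-h)s=\kappa h^2$, expression (3) also equals
$$
\sigma^2+\int(1-a)^2s\,d\nu+\tau\int a^2\,dH .
$$
Over measurable $a$, this is minimized by taking $a=1$ on an $H$-null set carrying $\nu_\perp$, and $a=s\theta/(s\theta+\tau)$ elsewhere. The minimum is $\Psi(\rho_t)$. Consequently,
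$$
\rho_t-\Psi(\rho_t)=\int u_\star^2\,d\omega. \tag{4}
$$
Since $\mathcal U$ is dense in $L^2(\omega)$, Proposition 2 proves Theorem 5(a).

*Corollary 6.* By (4) and Section B.2, $\Psi(\rho_t)\le\rho_t$, with equality exactly under (E). If (E) fails, then $\rho_t>\rho_\star$. The map $\Psi$ is nondecreasing, and strictly increasing unless $\theta=0$ almost everywhere. This gives the stated inequalities.

For the last claim, run ridge with penalty $\gamma\sigma^2$ on the covariates $\theta(\Sigma_t)^{1/2}x$. The new signal $\theta(\Sigma_t)^{-1/2}\beta$ has profile equal to the new spectral distribution. The new problem has the same map $\Psi$ and satisfies (E), so its limiting risk is $\rho_\star$.

*Corollary 7.* Formula (3) holds with $u=\xi\lambda_s/(\varphi+\lambda_s)$. Apart from zero, these $u$ are exactly the continuous functions of one strict sign. Minimizing (3) over each sign gives the stated maximum. Its two terms sum to (4). ∎

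### C.2 A reflection inequality

Both lower bounds rest on the following lemma. It says that a posterior mean is small on any large subspace whose reflections change the posterior only slightly.

Fix a symmetric matrix $A$ and a number $n>0$. Let $\pi$ be the law of a pair $(B,v)$, where $B$ is an integrable symmetric matrix and $v$ is a square-integrable vector, with means $\bar B$ and $\bar v$. Suppose
$$
d\pi=e^{-n\operatorname{tr}(AB)/2}\,d\pi_0 .
$$
For a unit vector $z$, put $U_z=I-2zz^\top$ and
$$
t(z)=Az-(z^\top Az)z,\qquad\mathcal E(z)=-2n\,t(z)^\top\bar Bz .
$$
Call $z$ *admissible* if $\pi_0$ is invariant under $(B,v)\mapsto(U_zBU_z,U_zv)$.

**Lemma C.1 (Reflection inequality).**

(i) If $z$ is admissible, then $\mathcal E(z)\ge0$.

(ii) If every unit vector of a nonzero subspace $E$ is admissible, then
$$
\|P_E\bar v\|^2\le\min\Big\{1,\ \frac{2\max_{z\in E,\|z\|=1}\mathcal E(z)}{\dim E}\Big\}\ \mathbb E_\pi\|P_Ev\|^2 .
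$$

*Proof.* Let $\pi^z$ be the image of $\pi$ under the reflection. With $t=t(z)$ we have $U_zAU_z-A=-2(zt^\top+tz^\top)$. Therefore
$$
\mathrm{KL}(\pi\,\|\,\pi^z)=\tfrac n2\operatorname{tr}[(U_zAU_z-A)\bar B]=\mathcal E(z),
$$
which proves (i).

In (ii), the bound with factor $1$ is Jensen's inequality. For the other bound, let $d=\dim E$ and let $\mathcal E_{\max}$ be the maximum in the statement. Assume $P_E\bar v\ne0$, and let $w$ be its direction. For a unit vector $w'\in E$, use the reflection that exchanges $w$ and $w'$, or the identity if they coincide. The Donsker–Varadhan inequality gives, for every $a>0$,
$$
a\|P_E\bar v\|-\frac{a^2}{2d}\mathbb E_\pi\|P_Ev\|^2\le\mathcal E_{\max}+\log\mathbb E_\pi\exp\Big(a\,w'^\top v-\frac{a^2}{2d}\|P_Ev\|^2\Big).
$$
Average over uniform $w'$. The even moments of a coordinate of $w'$ are at most those of $\mathcal N(0,1/d)$, so $\mathbb E_{w'}e^{aw'^\top v}\le e^{a^2\|P_Ev\|^2/(2d)}$. By Jensen's inequality, the averaged logarithm is at most zero. Optimizing over $a$ proves (ii). ∎

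We will also use a standard property of Haar measure. If a law is invariant under a compact group and a statistic is equivariant, then the conditional law given the statistic can be chosen invariant under the stabilizer of the observed value. To see this, write the data as a Haar element applied to an independent copy. Given the copy and the statistic, the Haar element is uniform on a coset of the stabilizer.

### C.3 Proof of Theorem 5(b)

Write $\Sigma=\Sigma_t$. The unlabeled sample and any internal randomness are independent of the signal and the labeled data, so they do not lower the Bayes risk. Since $\Sigma$ is known, we may replace any predictor by its $L^2$ projection onto the linear functions without increasing the risk. It thus suffices to consider vectors $\psi$ measurable with respect to $\mathcal F=\sigma(\hat\beta,\mathcal D_{\rm cal})$. Below, $C$ and the constants in $O(\cdot)$ do not depend on $\epsilon$ or $j$.

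**Step 1: The prior.** Fix a small $\epsilon>0$. Cover $[\ell,L]$ by $J\le C/\epsilon$ disjoint intervals $I_j$ of length at most $\epsilon$, whose endpoints are not atoms of $H+\nu$. Choose $s_j\in I_j\cap[\ell,L]$. Put $H_j=H(I_j)$ and $\nu_j=\nu(I_j)$, and let $P_j$ be the spectral projection of $\Sigma$ for $I_j$.

Let $\mathsf G$ be the product of the orthogonal groups of the spaces $\operatorname{ran}P_j$. Draw $\beta$ by applying a Haar element of $\mathsf G$ to the signal in Assumption 2. Throughout this orbit, $\mathcal R=\rho_t+O(\epsilon)+o(1)$.

Let $\mathcal V$ be the span of $\hat\beta$ and the calibration covariates, and put $E_j=\operatorname{ran}P_j\cap\mathcal V^\perp$. From now on consider only indices with $H_j>0$. For these, $\dim E_j/p\to H_j$.

**Step 2: The signal energy in $E_j$.** Lemma A.2, applied conditionally on $\beta$, gives
$$
\beta^\top P_j\hat\beta\simeq(1+O(\epsilon))\,h(s_j)\nu_j,\qquad
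\|P_j\hat\beta\|^2\simeq(1+O(\epsilon))\,h(s_j)^2(\nu_j+\tau H_j/s_j).
$$
Let $X_c$ be the calibration design. Take a unit vector $u\in\operatorname{ran}P_j$ independent of $X_c$. Its squared projection onto the row space of $X_cP_j$ is at most
$$
\|X_cu\|^2/\lambda_{\min}(X_cP_jX_c^\top)=O_p(n_{\rm cal}/p)=o_p(1).
$$
So that row space is asymptotically orthogonal to both $P_j\beta$ and $P_j\hat\beta$. Since $\|P_j\hat\beta\|$ is bounded below in probability,
$$
\|P_{E_j}\beta\|^2\simeq\|P_j\beta\|^2-\frac{(\beta^\top P_j\hat\beta)^2}{\|P_j\hat\beta\|^2}\simeq e_j+O(\epsilon\nu_j),\qquad
e_j:=\frac{\nu_j\tau H_j}{s_j\nu_j+\tau H_j}\le CH_j. \tag{5}
$$

**Step 3: This energy cannot be estimated.** Consider the reference model in which the training and calibration covariates are standard Gaussian. Its law is invariant when $\mathsf G$ acts on all covariates and on $\beta$, leaving the responses fixed. The statistic $(\hat\beta,\mathcal D_{\rm cal})$ is equivariant, and its stabilizer contains $U_z$ for every unit $z\in E_j$.

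The density of the true model with respect to the reference model is
$$
\exp\{-n_t\operatorname{tr}(\Sigma^{-1}\widehat\Sigma)/2\}\,\exp\{n_t\operatorname{tr}(\widehat\Sigma)/2\}
$$
times a function of $X_c$. The second factor is invariant. Lemma C.1 therefore applies to the conditional law given $\mathcal F$, with
$$
A=\Sigma^{-1},\qquad B=\widehat\Sigma,\qquad v=\beta,\qquad n=n_t,\qquad E=E_j .
$$

For unit $z\in E_j$, the vector $t(z)$ lies in $\operatorname{ran}P_j$, is orthogonal to $z$, and has norm at most $C\epsilon$. Hence, by the Gaussian singular value bound,
$$
\mathcal E(z)\le Cn_t\epsilon\ \mathbb E\big[\|P_j\widehat\Sigma P_j-s_jP_j\|\ \big|\ \mathcal F\big]\le Cp\,\epsilon\big(\epsilon+\sqrt{H_j}+o_p(1)\big).
$$
Let $\bar\beta=\mathbb E[\beta\mid\mathcal F]$. Combining Lemma C.1(ii) with (5),
$$
\|P_{E_j}\bar\beta\|^2\le\min\Big\{1,\frac{C\epsilon(\epsilon+\sqrt{H_j})}{H_j}\Big\}\,C(H_j+\epsilon\nu_j)+o_p(1)\le C\epsilon\big(\epsilon+\sqrt{H_j}+\nu_j\big)+o_p(1).
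$$
Since $\sum_j\sqrt{H_j}\le\sqrt J$, the sum over $j$ is at most $C\sqrt\epsilon+o_p(1)$.

**Step 4: Conclusion.** For every $\mathcal F$-measurable $\psi$,
$$
\mathbb E\|\psi-\beta\|_\Sigma^2\ge\sum_j(s_j-\epsilon)\,\mathbb E\big(\|P_{E_j}\beta\|^2-\|P_{E_j}\bar\beta\|^2\big)\ge\sum_js_je_j-C\sqrt\epsilon-o(1).
$$
Moreover,
$$
s_je_j=\min_{0\le a\le1}\{(1-a)^2s_j\nu_j+a^2\tau H_j\}\ge\int_{I_j}\frac{s\theta\,\tau}{s\theta+\tau}\,dH-\epsilon\nu_j .
$$
The Bayes risk is thus at least $\Psi(\rho_t)-C\sqrt\epsilon-o(1)$.

Let $\epsilon=\epsilon_p\to0$ sufficiently slowly. For each $p$, choose a signal in the orbit at which the procedure's expected risk is at least the Bayes risk. An element of $\mathsf G$ moves spectral mass by at most $\epsilon_p$, so these signals have profile $\nu$. ∎

### C.4 Proof of Theorem 8

Bounded quadratic forms in $\beta$ concentrate, so Theorem 1, Proposition 2 and Lemma A.2 hold with $\Gamma\Gamma^\top/p$ in place of $\beta\beta^\top$. The calibrated mixture is rotation equivariant. Hence $\limsup\mathbb ER_{\rm cal}\le\rho_{\rm mix}$, and it remains to prove the lower bound. Steps 1 and 2 concern rotation-invariant scalars, so we carry them out before rotating.

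**Step 1: A nearly optimal filter.** The spectral distribution of $S$ converges to a compactly supported law $F$. This law has no atoms in $(0,\infty)$, and $F(\{0\})=\lim(1-1/\gamma_s)_+$ is the limiting fraction of zero eigenvalues (Silverstein and Choi, 1995; Bai and Silverstein, 2010, Chapter 6). Thus $\operatorname{tr}g(S)/p\to\int g\,dF$ for every $g$ in the class $\mathcal C$ of bounded functions with finitely many discontinuities. Fix $\bar s$ such that $\|S\|\le\bar s$ with probability tending to one.

Because $\sigma^2>0$, we now have $cI/p\preceq V\preceq CI/p$. For any bounded matrix $W$ independent of $(\beta,\hat\beta)$, it follows that, up to $o_p(1)$,
$$
c\|W\|_F^2/p\le\|W\hat\beta\|^2\le C\|W\|_F^2/p,\qquad\|W\beta\|^2\le C\|W\|_F^2/p, \tag{6}
$$
where $\|\cdot\|_F$ is the Frobenius norm.

The filters $1-u$ with $u\in\mathcal U$ are dense in $L^2(F)$. By Theorem 1 and (6), $\|g(S)\hat\beta-\beta\|_{\Sigma_t}^2$ has a deterministic limit $\mathcal L(g)$ for every $g\in\mathcal C$. The quadratic functional $\mathcal L$ is continuous in $L^2(F)$, and $\inf\mathcal L=\rho_{\rm mix}-\sigma^2$.

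Fix $\delta>0$. Choose a step function $f$ with $\mathcal L(f)\le\inf\mathcal L+\delta$, built on $\{0\}$ and a dyadic partition of $(0,\bar s]$. Put
$$
v=\Sigma_t\big(\beta-f(S)\hat\beta\big).
$$
Expanding $\mathcal L(f+ag)\ge\mathcal L(f)-\delta$ in the scalar $a$ gives
$$
\big(v^\top g(S)\hat\beta\big)^2\le\delta\,\|g(S)\hat\beta\|_{\Sigma_t}^2+o_p(1). \tag{7}
$$
By polarization, this holds uniformly on bounded subsets of any finite-dimensional subspace of $\mathcal C$.

**Step 2: Spectral windows.** Let $J$ be a large power of two and $\epsilon=\bar s/J$. Put $I_0=\{0\}$ and $I_j=((j-1)\epsilon,j\epsilon]$ for $1\le j\le J$, so that $f$ is constant on each window. Let $P_j$ now denote the spectral projections of $S$. By (6),
$$
\|P_jv\|^2\le C_fF(I_j)+o_p(1), \tag{8}
$$
where $C_f$ does not depend on $J$. Call a window *occupied* if $F(I_j)>0$. The other windows carry $o_p(1)$ of $\|v\|^2$.

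Let $\mathcal V$ again be the span of $\hat\beta$ and the calibration covariates, and put
$$
E_j^+=\operatorname{ran}P_j\cap\mathcal V^\perp,\qquad E_j=\operatorname{ran}P_j\cap(\mathcal V+S\mathcal V)^\perp .
$$
Then $\dim E_j/p\to F(I_j)$. Let $\mathcal K$ be the sum over occupied windows of the orthogonal complements of $E_j$ in $\operatorname{ran}P_j$. We can write
$$
\mathcal K=\mathcal W+\{g(S)\hat\beta:g\in\mathcal G\}.
$$
Here $\mathcal G$ consists of the functions that are affine on each occupied window and zero elsewhere. The space $\mathcal W$ has dimension $o(p)$ and depends only on $S$ and the calibration covariates.

Since $F$ has no positive atoms, the $L^2(F)$ norm is a norm on $\mathcal G$. On its unit sphere, (6) shows that $\|g(S)\hat\beta\|$ is uniformly bounded below in probability. It also shows that $P_{\mathcal W}g(S)\hat\beta$ and $P_{\mathcal W}v$ are uniformly $o_p(1)$. Hence (7) gives
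$$
\|P_{\mathcal K}v\|^2\le L\delta+o_p(1). \tag{9}
$$

**Step 3: The posterior precision is nearly scalar on most windows.** Now rotate by $O$, keeping the same symbols for the rotated objects. Let $\mathcal F$ be generated by the observations together with the unrotated signal, teacher and calibration sample.

Given $\mathcal F$, the matrix $O$ lies in a coset of the group fixing $\mathcal V$ pointwise. Its density with respect to the uniform law on that coset is proportional to $\exp\{-n_s\operatorname{tr}(SB)/2\}$, where $B=\Sigma_s^{-1}$ is the rotated precision matrix. We use Lemma C.1 with $A=S$ and $n=n_s$. Note that $0\preceq\bar B\preceq I/\ell$. Part (i), used with the zero vector in place of $v$, gives $t(z)^\top\bar Bz\le0$ for every unit $z\perp\mathcal V$.

Take $1\le i<j$ and unit vectors $w\in E_i^+$, $w'\in E_j^+$. For $z=(w-w')/\sqrt2$,
$$
t(z)=-\frac{(j-i)\epsilon}{2}\cdot\frac{w+w'}{\sqrt2}+e,\qquad\|e\|\le\epsilon/2 .
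$$
The inequality $t(z)^\top\bar Bz\le0$ therefore implies
$$
w'^\top\bar Bw'\le w^\top\bar Bw+\frac{2}{\ell(j-i)}. \tag{10}
$$

Let $o_j$ be the maximum minus the minimum of $w^\top\bar Bw$ over unit $w\in E_j^+$, with $o_j=0$ if $E_j^+=\{0\}$. Split $\{1,\dots,J\}$ into residue classes modulo $q=\lceil\sqrt J\rceil$. Within a class, (10) says that each maximum exceeds the preceding minimum by at most $2/(\ell q)$. Telescoping bounds the sum of the $o_j$ in one class by $(1+2J/q^2)/\ell$. Summing over classes,
$$
\sum_{j=1}^Jo_j\le4\sqrt J/\ell. \tag{11}
$$

**Step 4: Conclusion.** Let $z\in E_j$ be a unit vector. The reflection $U_z$ fixes $\mathcal V$, and it fixes $f(S)\hat\beta$ because $f$ is constant on $I_j$. Replacing $O$ by $U_zO$ thus sends $(B,v)$ to $(U_zBU_z,U_zv)$, so $z$ is admissible.

Since $z\perp S\mathcal V$, the vector $t(z)$ lies in $E_j^+$. It is orthogonal to $z$ and has norm at most $\epsilon/2$. Hence $\mathcal E(z)\le n_s\epsilon\,o_j/2$ for $j\ge1$, while $\mathcal E(z)=0$ for $j=0$.

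Put $\bar v=\mathbb E[v\mid\mathcal F]$. By Lemma C.1(ii), (8) and (11),
$$
\sum_{j\text{ occupied}}\|P_{E_j}\bar v\|^2\le C_f'\,\epsilon\sum_{j\ge1}o_j+o_p(1)\le C_f''/\sqrt J+o_p(1).
$$
Combine this with (9) and conditional Jensen. The vector $\bar v$ does not depend on $J$, so letting $J\to\infty$ after $p\to\infty$ yields $\limsup\mathbb E\|\bar v\|^2\le L\delta$.

Finally, let $\psi$ be any $\mathcal F$-measurable vector and put $d=\psi-f(S)\hat\beta$. Then
$$
\mathbb E\big[\|\psi-\beta\|_{\Sigma_t}^2-\|f(S)\hat\beta-\beta\|_{\Sigma_t}^2\ \big|\ \mathcal F\big]\ge\ell\|d\|^2-2d^\top\bar v\ge-\|\bar v\|^2/\ell .
$$
Randomized procedures are handled by conditioning on their randomness. Therefore $\liminf\mathbb ER\ge\sigma^2+\mathcal L(f)-L\delta/\ell\ge\rho_{\rm mix}-L\delta/\ell$. Letting $\delta\to0$ completes the proof. ∎
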